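\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,enumerate,mathrsfs,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathscr H^{n-1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Serrin's problem for arbitrary anisotropies]{Serrin's problem for arbitrary anisotropies on sets of finite perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Figalli and Zhang characterized the Wulff shape through the weak overdetermined torsion problem when the anisotropy is uniformly convex and of class $C^{2,\gamma}$, and the boundary is Ahlfors--David regular with a square-function bound on its $\beta$-numbers.

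We prove this rigidity for every convex anisotropy, crystalline ones included, and for the associated $p$-Laplacian with any $1<p<\infty$. If $p>n$, it holds among all sets of finite perimeter and finite volume. If $p\le n$, we only assume that the part of the reduced boundary where the maximal perimeter density exceeds $\tau$ has measure $o(\tau^{-\frac{n-p}{(n-1)(p-1)}})$ when $p<n$, and $o(1/\log\tau)$ when $p=n$. This is new also for the Laplacian, and is optimal for $n=p=2$. In particular, the anisotropic Serrin conjecture of Dong and Zhang holds for Lipschitz domains.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, let $K\subset\R^n$ be a bounded open convex set containing the origin, and denote its support function and its gauge by
\[
H(\xi):=\sup_{y\in K}y\cdot\xi,\qquad H_*(y):=\inf\{r>0:\ y\in rK\}.
\]
Thus $y\cdot\xi\le H_*(y)H(\xi)$. We do not require $K$ to be smooth, strictly convex, or symmetric. Given $1<p<\infty$, put $p':=\frac p{p-1}$ and $V:=\frac1pH^p$. The subdifferential of $V$ is
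\[
\partial V(\xi)=\{z\in\R^n:\ H_*(z)=H(\xi)^{p-1},\ z\cdot\xi=H(\xi)^p\}.
\]

Let $\Omega$ be a set of finite perimeter with $0<|\Omega|<\infty$, reduced boundary $\partial^*\Omega$, and outer normal $\nu$. Set
\[
P_H(\Omega):=\int_{\partial^*\Omega}H(-\nu)\,d\Hn,\qquad \mathbf c:=\frac{|\Omega|}{P_H(\Omega)}.
\]
A function $u\in W^{1,p}(\R^n)$ solves Serrin's problem in $\Omega$ if, for some measurable vector field $z$,
\begin{equation}\label{serrin}
u=0\ \text{ a.e.\ in }\R^n\setminus\Omega,\qquad z\in\partial V(\nabla u)\ \text{ a.e.},\qquad
\Div z=\mathbf cH(-\nu)\,\Hn\llcorner\partial^*\Omega-\mathbf 1_\Omega\,dx
\end{equation}
in the sense of distributions. If $H$ is differentiable away from the origin, then $z=DV(\nabla u)$, and for $p=2$ this is the system studied in \cite{DZ,FZ2}.

The model solution is
\begin{equation}\label{model}
W:=-n\mathbf cK,\qquad U(x):=\frac n{p'}\bigg(\mathbf c^{p'}-\Big(\frac{H_*(-x)}n\Big)^{p'}\bigg)_+,\qquad z(x)=-\frac xn\,\mathbf 1_W(x).
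\end{equation}
Indeed, a.e.\ in $W$ one has $H(\nabla U)^{p-1}=H_*(-x)/n=H_*(z)$ and $z\cdot\nabla U=H(\nabla U)^p$, while $x\cdot\nu=n\mathbf cH(-\nu)$ on $\partial^*W$.

For the Laplacian in a $C^2$ domain, Serrin \cite{S} and Weinberger \cite{W} showed that there are no other solutions, up to translations. The $p$-Laplacian was treated in \cite{GL}. For smooth domains and smooth uniformly convex anisotropies, the result is due to \cite{CS,WX} when $p=2$, and to \cite{BC} for general $p$.

\subsection{Serrin's theorem for rough sets}
The results known for rough sets are conveniently described in terms of the \emph{maximal density}
\[
\Theta(x):=\sup_{r>0}\frac{\Hn(\partial^*\Omega\cap B_r(x))}{r^{n-1}},\qquad x\in\R^n.
\]
By De Giorgi's theorem \cite[Chapter 15]{M}, $\Theta$ is finite at every point of $\partial^*\Omega$. We also recall that $\Omega$ is \emph{indecomposable} if it cannot be split into two sets of positive volume whose perimeters add up to that of $\Omega$.

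For the Laplacian, Figalli and Zhang \cite{FZ1} proved that a bounded indecomposable set carrying a solution is a ball, provided $\Theta\in L^\infty(\partial^*\Omega)$. Other proofs for Lipschitz domains appear in \cite{DZ,DR}. A density bound of the same kind had been used by Lewis and Vogel \cite{LV1,LV2} in related problems for harmonic and $p$-harmonic functions.

Dong and Zhang \cite[Conjecture 1.4]{DZ} conjectured that, for every positive convex $H$, Wulff shapes are the only solutions among indecomposable sets of finite perimeter and finite volume, or at least among Lipschitz domains. The closest result to ours is \cite[Theorem 1.1]{FZ2}. It gives the conclusion for $p=2$ when $K$ is uniformly convex and of class $C^{2,\gamma}$, $\Omega$ is bounded and indecomposable, $\partial^*\Omega$ is Ahlfors--David regular, and the square function of its $\beta$-numbers is integrable.

The unrestricted form of the conjecture is false: Zhang \cite{Z} constructed counterexamples for the Laplacian in every dimension. The same paper shows that rigidity does hold for planar Jordan domains of Smirnov type. De Philippis, Hirsch, and Nahon \cite{DHN} recovered the bound on $\Theta$, and hence rigidity, for planar solutions that are also critical for the torsional rigidity. Both of these planar results concern the Laplacian.

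This leaves two questions: whether any regularity of $K$ is needed, and how large $\Theta$ has to be before rigidity can fail.

\subsection{Main result}
For $\tau\ge2$, define
\[
\Psi(\tau):=\begin{cases}\tau^{\frac{n-p}{(n-1)(p-1)}}&\text{if }p<n,\\ \log\tau&\text{if }p=n,\\ 1&\text{if }p>n.\end{cases}
\]

\begin{thm}\label{main}
Let $1<p<\infty$, let $K\subset\R^n$ be any bounded open convex set containing the origin, and let $\Omega$ be a set of finite perimeter with $0<|\Omega|<\infty$. If $p\le n$, assume that
\begin{equation}\label{tail}
\liminf_{\tau\to\infty}\ \Psi(\tau)\,\Hn\big(\partial^*\Omega\cap\{\Theta>\tau\}\big)=0.
\end{equation}
Then \eqref{serrin} has a solution if and only if, up to a null set, $\Omega$ is a finite union of pairwise disjoint translates $W_i=x_i+W$ with $\Hn(\partial W_i\cap\partial W_j)=0$ for $i\neq j$. In that case $u=\sum_iU(\cdot-x_i)$, and there is only one translate if $\Omega$ is indecomposable.
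\end{thm}

A bounded Lipschitz domain is indecomposable and has bounded $\Theta$. Hence the case $p=2$ of the next statement settles the Lipschitz form of the conjecture in \cite{DZ}.

\begin{cor}
For every $K$ and every $1<p<\infty$, a bounded Lipschitz domain carries a solution of \eqref{serrin} if and only if it is a translate of a dilate of $-K$.
\end{cor}

\begin{rem}
For $p=2$, condition \eqref{tail} holds whenever
\[
\Theta\in L^{\frac{n-2}{n-1}}(\partial^*\Omega)\quad(n\ge3),\qquad\text{or}\qquad \log\Theta\in L^1(\partial^*\Omega)\quad(n=2).
\]
Thus Theorem~\ref{main} removes from \cite[Theorem 1.1]{FZ2} the bound on the $\beta$-numbers, the lower density bound, the boundedness of $\Omega$, and the smoothness and uniform convexity of $K$. It also replaces the upper density bound of \cite{FZ1,FZ2} by an integrability condition. For $p>n$, \eqref{tail} is automatic because $\Theta$ is finite on $\partial^*\Omega$.
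\end{rem}

\begin{rem}\label{rem:sharp}
For $n=p=2$ the hypothesis is optimal. We show in Appendix~\ref{app:sharp} that the planar counterexamples of \cite{Z} satisfy
$\mathscr H^1(\partial^*\Omega\cap\{\Theta>\tau\})\le C/\log\tau$. So it is not enough that the quantity in \eqref{tail} stays bounded. We do not know whether the rate $\Psi$ is optimal for the other pairs $(n,p)$ with $p\le n$.
\end{rem}

As in \cite{FZ1,FZ2}, we follow Weinberger's scheme: an upper bound for
\[
P:=H(\nabla u)^p+\frac{p'}n\,u
\]
is matched with an integral inequality obtained from dilations and blow-ups at $\partial^*\Omega$. Here, however, the equation cannot be linearized, and $u$ is not known to be Lipschitz, or even continuous. Two arguments make up for this. First, the monotonicity of $\partial V$, applied to $u$ and its translates, determines the boundary value of $H(\nabla u)$ without any density assumption. Second, we compare $u$ with solutions of smooth problems whose integrand has growth $q>n$ above a large threshold. For these problems a \emph{bounded} function of the $P$-function is a subsolution, and its supremum is of order $\Psi(\tau)$.

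The exponent in $\Psi$ comes from a refined Kato inequality. The same inequality underlies the subharmonicity of $|\nabla h|^{\frac{n-2}{n-1}}$ for harmonic $h$ \cite{SW}, the monotonicity formulas of \cite{AFM}, and the subsolution property of $\log|\nabla h|$ for $p$-harmonic $h$ with $p\ge n$ used in \cite{LNV}.

\medskip
Section~\ref{sec:prelim} contains the boundary analysis and the volume inequality; it does not use \eqref{tail}. In Section~\ref{sec:proof} we bound $P$ and prove Theorem~\ref{main}. Appendix~\ref{app:growth} proves a pointwise growth estimate, and Appendix~\ref{app:sharp} justifies Remark~\ref{rem:sharp}.

\section{Preliminary results}\label{sec:prelim}

Let $(u,z)$ solve \eqref{serrin}. Replacing $\Omega$, $u$, $z$ by $\mathbf c^{-1}\Omega$, $\mathbf c^{-p'}u(\mathbf c\,\cdot)$, $\mathbf c^{-1}z(\mathbf c\,\cdot)$ does not affect \eqref{tail}, so we assume that $\mathbf c=1$. We write $\Omega^c:=\R^n\setminus\Omega$ and
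\[
N:=-\nu,\qquad \sigma:=\Hn\llcorner\partial^*\Omega,\qquad \mu:=H(N)\,\sigma,\qquad G:=H(\nabla u).
\]
Then $\mu(\R^n)=|\Omega|$, $H_*(z)=G^{p-1}$, and $z\cdot\nabla u=G^p$. In particular $z=0$ a.e.\ on $\{u=0\}$.

Integrals with no measure indicated are taken with respect to Lebesgue measure, and $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$. Constants $C$ may depend on $n,p,K,\Omega$; any further dependence is displayed. Sobolev functions are identified with their precise representatives, for which $\Hn$-a.e.\ point is a Lebesgue point \cite{EG}.

We shall use twice a classical estimate of Stampacchia. Let $0\le v\in W^{1,p}(\R^n)$ vanish outside a set of finite measure, and suppose that $\int_{\{v>s\}}|\nabla v|^p\le C\int(v-s)_+$ for all $s\ge0$. Then
\begin{equation}\label{stamp}
\|v\|_\infty\le s+C|\{v>s\}|^{p'/n}\qquad\text{for all }s\ge0.
\end{equation}
Indeed, by the Sobolev and H\"older inequalities, $I(s):=\int(v-s)_+$ satisfies $I\le C|\{v>s\}|^{1+p'/n}=C(-I')^{1+p'/n}$, and \eqref{stamp} follows by integration.

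\begin{lem}\label{basic}
The following hold.
\begin{enumerate}
\item[(1)] For every $\varphi\in W^{1,p}(\R^n)$,
\begin{equation}\label{weak}
\int z\cdot\nabla\varphi=\int_\Omega\varphi-\int\varphi\,d\mu.
\end{equation}
\item[(2)] $u=0$ $\sigma$-a.e., $u\ge0$, $M:=\|u\|_\infty\le C$, and $\Omega=\{u>0\}$ up to a null set.
\item[(3)] There is $C_0$ such that, if $x$ is a Lebesgue point of $u$ with $u(x)=0$, then
\begin{equation}\label{growth}
u(y)\le C_0(1+\Theta(x))^{\frac1{p-1}}|y-x|\qquad\text{for a.e. }y\in\R^n,
\end{equation}
and $\int_{B_r(x)}G^p\le C(1+\Theta(x))^{p'}r^n$ for $0<r\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\varphi$ is bounded and compactly supported, \eqref{weak} follows by mollification and dominated convergence. Monotone approximation gives it for $\varphi\ge0$, and linearity gives (1).

Since $\Omega^c$ has density $\frac12$ on $\partial^*\Omega$, we have $u=0$ $\sigma$-a.e. Testing \eqref{weak} with $\min\{u,0\}$ gives $0\le\int\min\{u,0\}$, so $u\ge0$. Testing with $(u-s)_+$ and using \eqref{stamp} gives $M\le C$. Now test with $\eta\,(1-u/t)_+$, where $0\le\eta\in C^1_c(\R^n)$:
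\[
\int_\Omega\eta\,(1-u/t)_+\le\int\eta\,d\mu+\int(1-u/t)_+\,z\cdot\nabla\eta.
\]
The last term vanishes as $t\downarrow0$, whence $\mathbf 1_{\Omega\cap\{u=0\}}\,dx\le\mu$. As $\mu$ is singular, (2) follows.

Estimate \eqref{growth} is proved in Appendix~\ref{app:growth}. The last assertion follows from it and from the Caccioppoli inequality $\int\eta^pG^p\le C\int(u^p|\nabla\eta|^p+\eta^pu)$, obtained by testing with $\eta^pu$.
\end{proof}

The next lemma relates integrals over thin layers to blow-ups. For $g\ge0$ and $t,R>0$, set
\[
\langle g\rangle_{t,R}(x):=\frac1{\omega_{n-1}R^{n-1}}\int_{B_R}g(x+ty)\,dy.
\]

\begin{lem}\label{average}
Let $R>0$, $t_j\downarrow0$, and let $g_j\ge0$ be measurable. Then
\[
\liminf_{j\to\infty}\frac1{t_j}\int g_j\ge\int\liminf_{j\to\infty}\,\langle g_j\rangle_{t_j,R}\,d\sigma.
\]
Moreover, if $t_j^{-1}\int g_j\to0$, then $\langle g_j\rangle_{t_j,R}\to0$ in $\sigma$-measure.
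\end{lem}

\begin{proof}
Let $\Gamma\subset\partial^*\Omega$ be a finite disjoint union of compact subsets of $C^1$ hypersurfaces. Then $\sup_{w\in\R^n}\sigma(\Gamma\cap B_r(w))\le(1+o(1))\omega_{n-1}r^{n-1}$ as $r\to0$. By Fubini's theorem,
\[
\int_\Gamma\langle g_j\rangle_{t_j,R}\,d\sigma=\frac1{t_j}\int g_j(w)\,\frac{\sigma(\Gamma\cap B_{Rt_j}(w))}{\omega_{n-1}(Rt_j)^{n-1}}\,dw\le\frac{1+o(1)}{t_j}\int g_j.
\]
By De Giorgi's theorem, $\sigma(\R^n\setminus\Gamma)$ can be made arbitrarily small. This gives the second assertion and, with Fatou's lemma, the first.
\end{proof}

We now show that $G$ takes the boundary value $1$ in a suitable sense.

\begin{prop}\label{blowup}
There is a sequence $t_j\downarrow0$ such that, for $\sigma$-a.e.\ $x$,
\begin{equation}\label{bu}
G(x+t_jy)\to\mathbf 1_{\{N_x\cdot y>0\}}\quad\text{and}\quad
\Big(\frac{u(x+t_jy)}{t_j}-\frac{(N_x\cdot y)_+}{H(N_x)}\Big)_+\to0\qquad\text{in }L^1_{\rm loc}(dy).
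\end{equation}
In addition,
\begin{equation}\label{noflux}
\lim_{j\to\infty}\frac1{t_j}\int_{\{u<t_j,\ G>L\}}G^p=0\qquad\text{for every }L>1.
\end{equation}
\end{prop}

\begin{proof}
Fix $e\in\R^n$ and $T>0$. For $t>0$ let $\Omega_t:=\Omega-te$, $u_t:=u(\cdot+te)$, $z_t:=z(\cdot+te)$, and
\[
S_t:=\{x\in\Omega:\ x-te\notin\Omega,\ u(x)<Tt\}.
\]
Integrating $D\mathbf 1_\Omega=N\sigma$ along segments parallel to $e$, we get
\begin{equation}\label{layer}
|S_t|\le|\Omega_t\setminus\Omega|\le t\int(N\cdot e)_+\,d\sigma.
\end{equation}

\medskip
\noindent\textit{Step 1: An upper bound from monotonicity.}
We claim that
\begin{equation}\label{upper}
\limsup_{t\to0}\frac1t\int_{S_t}(G^p-G)\le0.
\end{equation}
Let $\varphi:=\min\{(u_t-u)_+,Tt\}$ and $f:=\min\{u_t,Tt\}$. These functions agree a.e.\ in $\Omega^c$ and $\sigma$-a.e. Since $\partial V$ is monotone, $(z_t-z)\cdot\nabla\varphi\ge0$ a.e., and in $\Omega^c$ this quantity equals $H(\nabla f)^p$. By \eqref{weak} and its translate,
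\[
\int_{\Omega^c}H(\nabla f)^p\le\int(z_t-z)\cdot\nabla\varphi\le\int_{\Omega_t\setminus\Omega}\varphi+\int\varphi\,d\mu=\int f\,d\mu+O(t^2).
\]
On the other hand, for $Z\in C^1_c(\R^n;\overline K)$ the Gauss--Green formula gives
\[
\int f\,Z\cdot N\,d\sigma=\int_{\Omega^c}(Z\cdot\nabla f+f\Div Z)\le\int_{\Omega^c}H(\nabla f)+O(t^2).
\]
Since $0\le f\le Tt$ and $Z\cdot N\le H(N)$, we obtain
\[
\int_{S_t}(G^p-G)=\int_{\Omega^c}\big(H(\nabla f)^p-H(\nabla f)\big)\le Tt\int\big(H(N)-Z\cdot N\big)\,d\sigma+O(t^2).
\]
The last integral can be made arbitrarily small: approximate in $L^1(\sigma)$ a Borel field $Z_0$ with values in $\overline K$ such that $Z_0\cdot N=H(N)$. This proves \eqref{upper}.

\medskip
\noindent\textit{Step 2: A lower bound from the flux.}
Let $\tau,R\ge2$, and assume that $T>C_0(1+\tau)^{1/(p-1)}R$. We claim that
\begin{equation}\label{lower}
\liminf_{t\to0}\frac1t\int_{S_t}G^{p-1}\ge\big(1-C(\tau,e)R^{-\frac1{2p}}\big)\int_{\{\Theta\le\tau\}}(N\cdot e)_+\,d\sigma.
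\end{equation}
Let $x\in\partial^*\Omega$ be a Lebesgue point of $u$ with $\Theta(x)\le\tau$ and $a:=N_x\cdot e>0$. As $t\to0$, the sets $(\Omega-x)/t$ converge locally to $\{N_x\cdot y>0\}$, and the measures $t^{1-n}\mu(x+t\,\cdot)$ converge weakly to $H(N_x)\Hn\llcorner N_x^\perp$. By \eqref{growth}, $u<Tt$ a.e.\ in $B_{Rt}(x)$. Hence
\begin{equation}\label{slab}
\mathbf 1_{S_t}(x+ty)\to\mathbf 1_\Sigma(y)\quad\text{in }L^1(B_R),\qquad\Sigma:=\{0<N_x\cdot y<a\}.
\end{equation}
By Lemma~\ref{basic}(3), along subsequences $z(x+t\,\cdot)$ converges weakly in $L^{p'}(B_R)$ to a field $\zeta$ with $\int_{B_R}|\zeta|^{p'}\le C(\tau)R^n$. This field vanishes on $\{N_x\cdot y<0\}$ and satisfies $\Div\zeta=H(N_x)\Hn\llcorner N_x^\perp$ in $B_R$.

Put $\delta:=R^{-1/(2p)}$, and choose $\eta\in C^1_c(B_R;[0,1])$ with $\eta=1$ on $B_{(1-\delta)R}$ and $|\nabla\eta|\le2/(\delta R)$. Testing the equation for $\zeta$ with $\eta\,(a-N_x\cdot y)_+$ yields
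\[
\int_\Sigma\eta\,\zeta\cdot N_x=aH(N_x)\int_{N_x^\perp}\eta\,d\Hn+\int_\Sigma(a-N_x\cdot y)\,\zeta\cdot\nabla\eta.
\]
By H\"older's inequality, the last term is at most
\[
C(\tau)\,\frac a{\delta R}\,R^{n/p'}(aR^{n-1})^{1/p}\le C(\tau,e)\,a\,\delta R^{n-1}
\]
in absolute value. Since $\zeta\cdot N_x\le H_*(\zeta)H(N_x)$, it follows that
\[
\int_{\Sigma\cap B_R}H_*(\zeta)\ge(1-C(\tau,e)\delta)\,a\,\omega_{n-1}R^{n-1}.
\]
Recall that $G^{p-1}=H_*(z)$ and that $H_*$ is convex. By \eqref{slab} and weak lower semicontinuity,
$\liminf_{t\to0}\langle G^{p-1}\mathbf 1_{S_t}\rangle_{t,R}(x)\ge(1-C(\tau,e)\delta)\,a$.
Lemma~\ref{average} now gives \eqref{lower}.

\medskip
\noindent\textit{Step 3: Proof of \eqref{bu}.}
The function $g:=(G^{p-1}-1)(G-1)=(G^p-G)-G^{p-1}+1$ is nonnegative. By \eqref{layer}, \eqref{upper}, and \eqref{lower},
\[
\limsup_{t\to0}\frac1t\int_{S_t}g\le C(\tau,e)R^{-\frac1{2p}}+|e|\,\sigma(\{\Theta>\tau\})
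\]
for large $T$. The left-hand side is nondecreasing in $T$, so the bound holds for every $T$. Letting $R\to\infty$ and then $\tau\to\infty$, we find that $t^{-1}\int_{S_t}g\to0$ for all $e$ and $T$.

By Lemma~\ref{average} and a diagonal argument, there is $t_j\downarrow0$ such that $\langle g\mathbf 1_{S_{t_j}}\rangle_{t_j,R}(x)\to0$ for $\sigma$-a.e.\ $x$, all $e\in\mathbb Z^n$, and all $T,R\in\mathbb N$. Fix such an $x\in\partial^*\Omega$ which is a Lebesgue point of $u$. The slabs in \eqref{slab} exhaust $\{N_x\cdot y>0\}$, so $G(x+t_j\,\cdot)\to1$ locally in measure on this half-space. It tends to $0$ locally in measure on the opposite one, because $G=0$ a.e.\ in $\Omega^c$. Since the sequence is bounded in $L^p_{\rm loc}$, the first part of \eqref{bu} follows.

The functions $u(x+t_j\,\cdot)/t_j$ are bounded in $W^{1,p}_{\rm loc}$. Any weak limit $v$ vanishes on $\{N_x\cdot y<0\}$ and satisfies $H(\nabla v)\le1$, by convexity. Choose $y_0\in\overline K$ with $y_0\cdot N_x=H(N_x)$. Integrating $y_0\cdot\nabla v\le1$ along lines gives $v\le(N_x\cdot y)_+/H(N_x)$. This is the second part of \eqref{bu}.

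\medskip
\noindent\textit{Step 4: Proof of \eqref{noflux}.}
Testing \eqref{weak} with $\min\{u,t_j\}$ gives
\[
\frac1{t_j}\int_{\{u<t_j\}}G^p\le|\Omega|=\int H(N)\,d\sigma.
\]
Let $g_j:=G^p\mathbf 1_{\{u<t_j,\ G\le L\}}$. By \eqref{bu}, $g_j(x+t_j\,\cdot)\to1$ locally in measure on $\{0<N_x\cdot y<H(N_x)\}$. Applying Lemma~\ref{average} and letting $R\to\infty$, we get $\liminf_jt_j^{-1}\int g_j\ge\int H(N)\,d\sigma$. Subtracting proves \eqref{noflux}.
\end{proof}

For $\varphi\in W^{1,p}(\R^n)\cap L^1(\R^n)$, define
\[
J(\varphi):=\int\big(V(\nabla\varphi)-\varphi\big),\qquad D(\varphi):=V(\nabla\varphi)-z\cdot\nabla\varphi+\frac1{p'}G^p.
\]
We have
\begin{equation}\label{young}
D(\varphi)\ge Y\big(G,H(\nabla\varphi)\big),\qquad\text{where}\quad Y(a,b):=\frac{b^p}p-a^{p-1}b+\frac{a^p}{p'}\ge0,
\end{equation}
and $Y(a,b)=0$ only if $a=b$. Since $\int G^p=\int u$, \eqref{weak} gives
\begin{equation}\label{gap}
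\int D(\varphi)=J(\varphi)-J(u)+\int\varphi\,d\mu+\int_{\Omega^c}\varphi.
\end{equation}

The following inequality takes the place of the volume identity \cite[Lemma 2.3]{FZ2}, which is where the $\beta$-numbers enter that paper. Thanks to \eqref{young}, no second derivatives of $u$ are needed.

\begin{lem}\label{volume}
If $u$ is Lipschitz, then $\int_\Omega P=\big(1+\frac{p'}n\big)\int u\ge|\Omega|$.
\end{lem}

\begin{proof}
\textit{Step 1: $\Omega$ is essentially bounded.}
Let $m(r):=|\Omega\setminus B_r|$. Test \eqref{weak} with $\min\{1,(r+\epsilon-|x|)_+/\epsilon\}$ and let $\epsilon\to0$. Since $z$ is bounded and $\mu(\R^n)=|\Omega|$, we get $\mu(\R^n\setminus B_r)\le m(r)+C|m'(r)|$ for a.e.\ $r$. The isoperimetric inequality for $\Omega\setminus B_r$ then gives $m^{\frac{n-1}n}\le Cm+C|m'|$. For large $r$ the term $Cm$ can be absorbed, and so $m$ vanishes at a finite radius.

\medskip
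\noindent\textit{Step 2: Dilations.}
Let $\varphi_j(x):=u((1+t_j)x)$, with $t_j$ as in Proposition~\ref{blowup}. By scaling,
\[
J(\varphi_j)=\Big(\frac{(1+t_j)^{p-n}}p-(1+t_j)^{-n}\Big)\int u=J(u)+t_j\Big(1+\frac n{p'}\Big)\int u+o(t_j).
\]
On $\{u=0\}$ we have $\varphi_j\le Ct_j$, with $C$ depending also on the Lipschitz constant of $u$. Since $|\{\varphi_j>0\}\setminus\Omega|\to0$, it follows that $\int_{\Omega^c}\varphi_j=o(t_j)$. As $u$ is Lipschitz, the second convergence in \eqref{bu} is locally uniform. Evaluating it at $y=x$, we get $\limsup_jt_j^{-1}\int\varphi_j\,d\mu\le\int(N\cdot x)_+\,d\sigma$. Hence, by \eqref{gap},
\[
\limsup_{j\to\infty}\frac1{t_j}\int D(\varphi_j)\le\Big(1+\frac n{p'}\Big)\int u+\int(N\cdot x)_+\,d\sigma.
\]
Next, for $\sigma$-a.e.\ $x$, \eqref{bu} gives
\[
H(\nabla\varphi_j)(x+t_jy)=(1+t_j)\,G\big(x+t_j(x+(1+t_j)y)\big)\to\mathbf 1_{\{N_x\cdot(x+y)>0\}}\qquad\text{in }L^1_{\rm loc}(dy).
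\]
Thus $Y(G,H(\nabla\varphi_j))(x+t_jy)$ converges locally in measure to $\frac1p$ on $\{-N_x\cdot x<N_x\cdot y<0\}$, and to $\frac1{p'}$ on $\{0<N_x\cdot y<-N_x\cdot x\}$. By \eqref{young} and Lemma~\ref{average} with $R\to\infty$,
\[
\liminf_{j\to\infty}\frac1{t_j}\int D(\varphi_j)\ge\int\Big(\frac1p(N\cdot x)_++\frac1{p'}(-N\cdot x)_+\Big)\,d\sigma.
\]
Comparing the two bounds, $\big(1+\frac n{p'}\big)\int u\ge\frac1{p'}\int x\cdot\nu\,d\sigma=\frac n{p'}|\Omega|$, as desired.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We keep the normalization and the notation of Section~\ref{sec:prelim}.

\subsection{Auxiliary problems with faster growth}
Although $J$ need not be strictly convex, it has the following stability property.

\begin{lem}\label{stable}
Let $0\le\varphi_k\in W^{1,p}(\R^n)\cap L^1(\R^n)$ satisfy
\[
\limsup_{k\to\infty}J(\varphi_k)\le J(u),\qquad\int\varphi_k\,d\mu+\int_{\Omega^c}\varphi_k\to0.
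\]
Then $H(\nabla\varphi_k)\to G$ in $L^p(\R^n)$ and $\varphi_k\to u$ in $L^1(\R^n)$.
\end{lem}

\begin{proof}
By \eqref{young} and \eqref{gap}, both $D(\varphi_k)$ and $Y(G,H(\nabla\varphi_k))$ tend to $0$ in $L^1$. Note that $b^p\le CY(a,b)+Ca^p$. Hence $H(\nabla\varphi_k)\to G$ a.e.\ along subsequences, and in $L^p$ by dominated convergence. The definition of $D$ then shows that $z\cdot\nabla\varphi_k\to G^p=z\cdot\nabla u$ in $L^1$. Testing \eqref{weak} with $|\varphi_k-u|$, we conclude that
\[
\int_\Omega|\varphi_k-u|\le\int|z\cdot\nabla(\varphi_k-u)|+\int\varphi_k\,d\mu\to0.\qedhere
\]
\end{proof}

Fix $\tau\ge2$ and set $\Lambda:=C_1\tau^{1/(p-1)}$. Here $C_1\ge1$ is independent of $\tau$, and so large that
\[
C_0(1+2^{n-1}\tau)^{\frac1{p-1}}|h|\le\Lambda H_*(h)\qquad\text{for all }h\in\R^n.
\]
Define
\[
\psi(x):=\esssup_{y\in\R^n}\big(u(y)-\Lambda H_*(y-x)\big)_+,\qquad O:=\{\psi>0\},\qquad\varepsilon(\tau):=\mu(O)+|O\setminus\Omega|.
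\]
Then $u\le\psi\le M$ a.e., and $\psi(x+h)\le\psi(x)+\Lambda H_*(h)$ for all $x,h$. In particular $O$ is open.

\begin{lem}\label{small}
We have $\varepsilon(\tau)\le C\sigma(\{\Theta>\tau\})$. In particular, $|O|\le C$.
\end{lem}

\begin{proof}
Let $F:=\{\Theta>2^{n-1}\tau\}$. By \eqref{growth}, $\psi(x)=0$ at every Lebesgue point $x\notin F$ of $u$ with $u(x)=0$. Hence $\varepsilon(\tau)\le\mu(F)+|F|$.

Each $x\in F$ is the center of a ball with $\sigma(B_r(x))>\tau(2r)^{n-1}$. Such a ball has radius $r\le C$ and is contained in $\{\Theta>\tau\}$. Vitali's covering lemma gives a disjoint family of these balls for which
\[
|F|\le C\sum_ir_i^n\le C\sum_i\sigma(B_{r_i}(x_i))\le C\sigma(\{\Theta>\tau\}).\qedhere
\]
\end{proof}

We now modify the integrand above the threshold $\Lambda$. Fix $q>\max\{n,p\}$ and a smooth nondecreasing function $\kappa_0$ that equals $p-1$ on $(0,1]$ and $q-1$ on $[2,\infty)$. Define $\Phi$ by
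\[
\Phi(s)=\frac{s^p}p\quad\text{for }0\le s\le\Lambda,\qquad s\Phi''(s)=\kappa_0(s/\Lambda)\,\Phi'(s)\quad\text{for }s>0.
\]
Then $\Phi'(s)\ge s^{p-1}$ for all $s$, and $\Phi'(s)$ is comparable to $\Lambda^{p-q}s^{q-1}$ for $s\ge\Lambda$. Since $q>n$,
\begin{equation}\label{Psi}
\int_1^\infty\Phi'(s)^{-\frac1{n-1}}\,ds\le\int_1^\Lambda s^{-\frac{p-1}{n-1}}\,ds+C\Lambda^{\frac{n-p}{n-1}}\le C\Psi(\tau).
\end{equation}

For $k\ge2$, let $H_k$ be the support function of a smooth convex body with positive curvature, chosen so that $(1-\frac1k)H\le H_k\le H$; see \cite[Section 3.4]{Sch}. Let $v_k$ be the minimizer in $W^{1,q}_0(O)$ of the strictly convex functional
\[
\widetilde J_k(\varphi):=\int\big(\Phi(H_k(\nabla\varphi))-\varphi\big),
\]
extended by zero. Comparison with its positive part shows that $v_k\ge0$. Put
\[
G_k:=H_k(\nabla v_k),\qquad z_k:=D(\Phi\circ H_k)(\nabla v_k),\qquad E_k:=z_k\cdot\nabla v_k=G_k\Phi'(G_k)\ge G_k^p.
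\]
The Euler--Lagrange equation is
\begin{equation}\label{EL}
\int z_k\cdot\nabla\varphi=\int\varphi\qquad\text{for all }\varphi\in W^{1,q}_0(O).
\end{equation}
Since $q>n$, $v_k$ is continuous on $\R^n$, vanishes outside $O$, and tends to zero at infinity. So $\{v_k\ge s\}$ is a compact subset of $O$ for every $s>0$. The eigenvalues of $D^2(\Phi\circ H_k)(\xi)$ are comparable to $\Phi'(|\xi|)/|\xi|$, with constants depending on $k$, and $p-1\le s\Phi''/\Phi'\le q-1$. Under these conditions bounded solutions are locally $C^{1,\alpha}$ \cite[Theorem 1.7]{L}. Thus $v_k\in C^1(O)$, and by Schauder theory $v_k$ is smooth on $O\cap\{\nabla v_k\ne0\}$. This regularity is used only qualitatively.

\begin{lem}\label{aux}
With constants independent of $\tau$ and $k$, the following hold.
\begin{enumerate}
\item[(1)] $v_k$ satisfies \eqref{stamp}. In particular, $\|v_k\|_\infty\le C$.
\item[(2)] $J(v_k)\le J(u)+C/k$, and for fixed $\tau$ we have $(u-v_k)_+\to0$ in $L^1$ as $k\to\infty$.
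\item[(3)] For fixed $\tau$, every $t>0$, and all $1<L'<L$,
\[
\limsup_{k\to\infty}\int_{\{v_k<t,\ G_k>L\}}E_k\le C(L,L')\bigg(t\,\varepsilon(\tau)+\int_{\{u<t,\ G>L'\}}G^p\bigg).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (1), test \eqref{EL} with $(v_k-s)_+$ and recall that $|O|\le C$.

\medskip
\noindent\textit{Step 1: An obstacle problem.}
Let $J_k(\varphi):=\int\big(\frac1pH_k(\nabla\varphi)^p-\varphi\big)$, and let $\phi_k$ be its unique minimizer in
\[
\mathcal C:=\{\varphi\in W^{1,p}(\R^n):\ 0\le\varphi\le\psi\ \text{a.e.}\}.
\]
Note that $u\in\mathcal C$. We bound $\nabla\phi_k$ by a classical translation argument (compare \cite{BS}). Given $h\in\R^n$, set
\[
\phi^+:=\max\{\phi_k,\ \phi_k(\cdot+h)-\Lambda H_*(h)\},\qquad\phi^-:=\min\{\phi_k(\cdot+h),\ \phi_k+\Lambda H_*(h)\}.
\]
Both $\phi^+$ and $\phi^-(\cdot-h)$ belong to $\mathcal C$, and $J_k(\phi^+)+J_k(\phi^-)=2J_k(\phi_k)$. By uniqueness, $\phi^+=\phi_k$. As $h$ is arbitrary, $\phi_k$ is Lipschitz and $H_k(\nabla\phi_k)\le H(\nabla\phi_k)\le\Lambda$. Since $\phi_k$ vanishes outside $O$, we have $\phi_k\in W^{1,q}_0(O)$, and $\widetilde J_k(\phi_k)=J_k(\phi_k)$.

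Using $\Phi(s)\ge s^p/p$, with equality for $s\le\Lambda$, we find
\[
\widetilde J_k(\max\{v_k,\phi_k\})-\widetilde J_k(v_k)\le J_k(\phi_k)-J_k(\min\{v_k,\phi_k\})\le0.
\]
By uniqueness again, $v_k\ge\phi_k$.

\medskip
\noindent\textit{Step 2: Proof of (2).}
By minimality,
\begin{gather*}
J_k(v_k)\le\widetilde J_k(v_k)\le\widetilde J_k(\phi_k)=J_k(\phi_k)\le J_k(u)\le J(u),\\
J_k(\min\{u,\phi_k\})=J_k(u)+J_k(\phi_k)-J_k(\max\{u,\phi_k\})\le J(u).
\end{gather*}
The functions $v_k$ and $\min\{u,\phi_k\}$ are bounded in $L^1$, so these inequalities bound their gradients in $L^p$. Hence $J\le J_k+C/k\le J(u)+C/k$ on both of them. Lemma~\ref{stable} gives $\min\{u,\phi_k\}\to u$ in $L^1$. Since $v_k\ge\phi_k$, (2) follows.

\medskip
\noindent\textit{Step 3: Proof of (3).}
Let $F_k:=\{v_k<t\}$ and $m_k:=\min\{v_k,t\}\le t\mathbf 1_O$. Testing \eqref{EL} and \eqref{weak} with $m_k$ gives, as $k\to\infty$,
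\[
\int_{F_k}E_k=\int m_k,\qquad\int_{F_k}G^{p-1}G_k\ge\int z\cdot\nabla m_k-o(1)=\int_\Omega m_k-\int m_k\,d\mu-o(1).
\]
By (2), $|F_k\cap\{u>t\}|\to0$. Also $G=0$ a.e.\ on $\{u=t\}$. Using (2) once more,
\[
\int_{F_k}G^p\le\int_{\{u<t\}}G^p+o(1)=\int\min\{u,t\}+o(1)\le\int_\Omega m_k+o(1).
\]
Consider $I_k:=E_k-pG^{p-1}G_k+(p-1)G^p\ge pY(G,G_k)\ge0$. The three relations above yield
\begin{equation}\label{Ik}
\int_{F_k}I_k\le\int_{\Omega^c}m_k+p\int m_k\,d\mu+o(1)\le p\,t\,\varepsilon(\tau)+o(1).
\end{equation}
By Young's inequality, $E_k\le2I_k+CG^p$ everywhere. On $\{G_k>L,\ G\le L'\}$ we have, with $\theta:=L'/L<1$,
\[
pG^{p-1}G_k-(p-1)G^p\le\big(p\theta^{p-1}-(p-1)\theta^p\big)G_k^p,
\]
and the constant in parentheses lies in $(0,1)$. So $E_k\le C(L,L')I_k$ on this set. Altogether,
\[
\int_{F_k\cap\{G_k>L\}}E_k\le C(L,L')\int_{F_k}I_k+C\int_{F_k\cap\{G>L'\}}G^p.
\]
Now (3) follows from \eqref{Ik} and $|F_k\cap\{u>t\}|\to0$.
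\end{proof}

\subsection{A maximum principle for $P$}

\begin{prop}\label{maxP}
If \eqref{tail} holds, then $P\le\max\{1,\frac{p'}nM\}$ a.e. In particular, $u$ is Lipschitz.
\end{prop}

\begin{proof}
Fix $\lambda>\max\{1,\frac{p'}nM\}$, and choose $1<L'<L$ with $L^p<\lambda$.

\medskip
\noindent\textit{Step 1: Choice of the parameters.}
By \eqref{tail} and Lemma~\ref{small}, there are $\tau_i\to\infty$ with $\Psi(\tau_i)\varepsilon(\tau_i)\to0$. By \eqref{noflux}, we can then pick $s_i\to0$ among the $t_j$ so that
\[
\frac{\Psi(\tau_i)}{s_i}\int_{\{u<s_i,\ G>L'\}}G^p\to0.
\]
Finally, by Lemma~\ref{aux}(3), we can pick $k_i\to\infty$ so that the following holds. Writing $\tilde v,\tilde G,\tilde z,\tilde E$ for $v_k,G_k,z_k,E_k$ with $\tau=\tau_i$ and $k=k_i$,
\begin{equation}\label{choice}
\frac{\Psi(\tau_i)}{s_i}\int_{\{\tilde v<s_i,\ \tilde G>L\}}\tilde E\to0\qquad\text{as }i\to\infty.
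\end{equation}
Since $\int\tilde v\,d\mu+\int_{\Omega^c}\tilde v\le C\varepsilon(\tau_i)\to0$, Lemmas~\ref{aux}(2) and \ref{stable} show that $\tilde v\to u$ in $L^1$ and $\tilde G\to G$ in $L^p$. Passing to a subsequence, both converge a.e. Applying \eqref{stamp} with $s>M$, we see that $\limsup_i\|\tilde v\|_\infty\le M$. So, for large $i$,
\begin{equation}\label{large}
\frac{p'}n\|\tilde v\|_\infty<\lambda,\qquad L^p+\frac{p'}ns_i<\lambda<\Lambda^p.
\end{equation}

\medskip
\noindent\textit{Step 2: A bounded subsolution.}
The function $\Xi(s):=s\Phi'(s)-\Phi(s)$ is an increasing bijection of $[0,\infty)$, with $\Xi'=s\Phi''$ and $\Xi(s)=s^p/p'$ for $s\le\Lambda$. Define
\[
Q:=\Xi(\tilde G)+\frac{\tilde v}n.
\]
On the open set $O':=O\cap\{\nabla\tilde v\ne0\}$, let
\[
\mathcal A:=D^2(\Phi\circ H_{k_i})(\nabla\tilde v),\qquad\kappa:=\kappa_0(\tilde G/\Lambda),\qquad B:=\mathcal A^{1/2}D^2\tilde v\,\mathcal A^{1/2}+\frac1n\,{\rm Id}.
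\]
Since $D\tilde z=\mathcal AD^2\tilde v$ and $\Div\tilde z=-1$, the symmetric matrix $B$ is trace-free. The homogeneity of $H_{k_i}$ gives $\mathcal A\nabla\tilde v=\kappa\tilde z$, and the chain rule gives $\nabla Q=\kappa D^2\tilde v\,\tilde z+\frac1n\nabla\tilde v$. Hence
\[
X:=\kappa^{-1}\mathcal A\nabla Q=(D\tilde z)\tilde z+\frac1n\tilde z=\mathcal A^{1/2}B\mathcal A^{-1/2}\tilde z,\qquad
\Div X=\tr\big((D\tilde z)^2\big)-\frac1n=|B|^2.
\]
Every eigenvalue $\beta$ of a symmetric trace-free matrix $B$ satisfies $\beta^2\le\frac{n-1}n|B|^2$. As $\kappa\,\mathcal A^{-1}\tilde z\cdot\tilde z=\tilde E$, we obtain
\[
X\cdot\nabla Q=\kappa\,|B\mathcal A^{-1/2}\tilde z|^2\le\frac{n-1}n\,|B|^2\,\tilde G\,\Phi'(\tilde G).
\]
Define $f:(0,\infty)\to\R$ by
\[
f(\lambda/p')=0,\qquad f'(\Xi(s))=\Phi'(s)^{-\frac n{n-1}},\qquad\text{so that}\qquad f''(\Xi(s))=-\frac n{n-1}\,\frac{f'(\Xi(s))}{s\Phi'(s)}.
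\]
At a point of $O'$, write $Q=\Xi(s)$. Then $s\ge\tilde G$ because $\tilde v\ge0$, and therefore
\begin{equation}\label{sub}
\Div\big(\kappa^{-1}\mathcal A\nabla f(Q)\big)=f'(Q)\Div X+f''(Q)\,X\cdot\nabla Q\ge f'(Q)|B|^2\Big(1-\frac{\tilde G\Phi'(\tilde G)}{s\Phi'(s)}\Big)\ge0.
\end{equation}
Let $w:=f(Q)$ on $O\cap\{Q>\lambda/p'\}$ and $w:=0$ elsewhere. By \eqref{Psi},
\begin{equation}\label{wbound}
0\le w\le\int_1^\infty s\Phi''(s)\,\Phi'(s)^{-\frac n{n-1}}\,ds\le(q-1)\int_1^\infty\Phi'(s)^{-\frac1{n-1}}\,ds\le C\Psi(\tau_i).
\end{equation}
By \eqref{large} and the continuity of $Q$ in $O$, $w$ vanishes near every critical point of $\tilde v$ in $O$. In $O'$ it is the positive part of a smooth subsolution, by \eqref{sub}. Thus $w$ is locally Lipschitz in $O$, and
\begin{equation}\label{wsub}
\int_{O'}\kappa^{-1}\mathcal A\nabla w\cdot\nabla\varphi\le0\qquad\text{for all }0\le\varphi\in C^1_c(O).
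\end{equation}

\medskip
\noindent\textit{Step 3: Testing with functions of $\tilde v$.}
Let $\chi$ be smooth, with $\chi=0$ on $[0,s_i/2]$, $\chi=1$ on $[s_i,\infty)$, and $0\le\chi'\le4/s_i$. Take $\varphi=\int_0^{\tilde v}\chi(s)\,ds$ in \eqref{wsub}. Since $\kappa^{-1}\mathcal A\nabla\tilde v=\tilde z$, we get
\[
\int\chi(\tilde v)\,\tilde z\cdot\nabla w\le0.
\]
The ellipticity of $H_{k_i}$ no longer appears in this inequality. Testing \eqref{EL} with $\chi(\tilde v)w$, we deduce that
\[
\int\chi(\tilde v)\,w\le\int\chi'(\tilde v)\,w\,\tilde E.
\]
By \eqref{large}, $w=0$ on $\{\tilde v<s_i,\ \tilde G\le L\}$. Hence, by \eqref{wbound} and \eqref{choice},
\[
\int\chi(\tilde v)\,w\le\frac{C\Psi(\tau_i)}{s_i}\int_{\{\tilde v<s_i,\ \tilde G>L\}}\tilde E\to0.
\]
At a.e.\ point of $\Omega$ we have $Q\to P/p'$ and $\chi(\tilde v)=1$ for large $i$. On each bounded interval, $f$ is strictly increasing and eventually independent of $i$. So $\chi(\tilde v)w$ has a positive limit a.e.\ on $\{P>\lambda\}$. By Fatou's lemma this set is null, and the proposition follows.
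\end{proof}

\subsection{Conclusion}
The equality case cannot be read off from the Hessian of $u$, which need not exist. We use the following first-order argument instead.

\begin{lem}\label{top}
Suppose that $P\le\frac{p'}nM$ a.e.\ and that $u(x_0)=M$. Let $\rho(x):=H_*(x_0-x)$, and define $R$ by $M=\frac n{p'}(R/n)^{p'}$. Then $u=M-\frac n{p'}(\rho/n)^{p'}$ in $W_0:=\{\rho<R\}=x_0-RK$.
\end{lem}

\begin{proof}
Define $s\ge0$ by $u=M-\frac n{p'}(s/n)^{p'}$. The assumption says that $H_*(z)=G^{p-1}\le s/n$. Since $\nabla u=-(s/n)^{1/(p-1)}\nabla s$ on $\{s>0\}$, we have $H(-\nabla s)\le1$ there. Thus $H(-\nabla(s-\epsilon)_+)\le1$ a.e.\ for every $\epsilon>0$. As $s(x_0)=0$, it follows that $s\le\rho$.

In particular $u>0$ in $W_0$, so $\mu(W_0)=0$. Testing \eqref{weak} with $(R-\rho)_+$ and using $H(-\nabla\rho)=1$, we get
\[
\int_{W_0}(R-\rho)=-\int_{W_0}z\cdot\nabla\rho\le\int_{W_0}H_*(z)\le\frac1n\int_{W_0}s\le\frac1n\int_{W_0}\rho.
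\]
The first and last terms both equal $\frac R{n+1}|W_0|$. Hence $s=\rho$ in $W_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $W_i$ be finitely many disjoint bounded open convex sets. At $\Hn$-a.e.\ point of $\partial W_i\cap\partial W_j$ the two normals are opposite, and no third boundary passes through the point. Therefore
\begin{equation}\label{contact}
P_H\Big(\bigcup_iW_i\Big)=\sum_iP_H(W_i)-\sum_{i<j}\int_{\partial W_i\cap\partial W_j}\big(H(\nu_{W_i})+H(-\nu_{W_i})\big)\,d\Hn.
\end{equation}
If $\Omega$ is a union as in the statement, the perimeter measures of the $W_i$ add up to that of $\Omega$, and the sum of the translates of \eqref{model} solves \eqref{serrin}.

Conversely, let $u$ be a solution with $\mathbf c=1$. Recall that \eqref{tail} is automatic for $p>n$, so Proposition~\ref{maxP} applies in all cases. Being Lipschitz and integrable, $u$ tends to zero at infinity. Hence it attains its supremum over $\R^n$, and over each component of the open set $\{u>0\}$.

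\medskip
\noindent\textit{Step 1: $P\le1$.}
Suppose that $\frac{p'}nM>1$. By Proposition~\ref{maxP}, Lemma~\ref{top} applies with $R>n$. In $W_0$ we then have $G^{p-1}=\rho/n$, so $G>L$ a.e.\ on $W_0\cap\{u<t\}$ for some $L>1$ and all small $t$. Testing \eqref{weak} with $\min\{u,t\}\mathbf 1_{W_0}$ gives
\[
\frac1t\int_{W_0\cap\{u<t\}}G^p=\frac1t\int_{W_0}\min\{u,t\}\to|W_0|>0,
\]
which contradicts \eqref{noflux}. Hence $\frac{p'}nM\le1$, and $P\le1$ a.e.

\medskip
\noindent\textit{Step 2: The components of $\{u>0\}$.}
By Step 1 and Lemma~\ref{volume}, $P=1$ a.e.\ in $\Omega$. Let $\Omega_i$ be a component of $\{u>0\}$, and let $M_i=u(x_i)$ be the maximum of $u$ on it. For $0<s<M_i$, put $F:=\Omega_i\cap\{u>s\}$ and test \eqref{weak} with $(u-s)\mathbf 1_F$:
\[
\Big(1-\frac{p'}nM_i\Big)|F|\le\int_FG^p=\int_F(u-s)\le(M_i-s)|F|.
\]
Letting $s\uparrow M_i$ gives $\frac{p'}nM_i\ge1$, so $M_i=M=n/p'$. By Lemma~\ref{top} with $R=n$, we have $u=U(\cdot-x_i)$ in $W_i:=x_i+W$. Since $u$ then vanishes on $\partial W_i$, it follows that $\Omega_i=W_i$. There are finitely many components because $|\Omega|<\infty$.

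\medskip
\noindent\textit{Step 3: The contact sets.}
As $P_H(W)=|W|$, we have $P_H(\Omega)=|\Omega|=\sum_iP_H(W_i)$. By \eqref{contact}, $\Hn(\partial W_i\cap\partial W_j)=0$ for $i\ne j$. Consequently the perimeter of $\Omega$ is the sum of the perimeters of the $W_i$, and there is only one of them if $\Omega$ is indecomposable.
\end{proof}

\appendix
\section{Linear growth at points of finite maximal density}\label{app:growth}

We prove \eqref{growth}, which is a variant of the growth estimate of Kilpel\"ainen and Zhong \cite{KZ}. Let $d>p$, and consider in $\R^d$ an operator
\[
\mathscr A(X,\xi)=\big(\mathbb M(X)\xi\cdot\xi\big)^{\frac{p-2}2}\,\mathbb M(X)\xi,
\]
where $\mathbb M$ is measurable, symmetric, bounded, and uniformly positive definite. We use the comparison principle and the Harnack and Caccioppoli inequalities for $\mathscr A$ \cite{HKM}, together with the following estimate \cite[Theorem 1.6]{KM}. If $h\ge0$ is $\mathscr A$-superharmonic in $B_{3r}$ and $\vartheta=-\Div\mathscr A(X,\nabla h)$, then
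\begin{equation}\label{KM}
h(0)\le C\inf_{B_r}h+C\int_0^{2r}\Big(\frac{\vartheta(B_t)}{t^{d-p}}\Big)^{\frac1{p-1}}\frac{dt}t,
\end{equation}
where $C$ depends only on $d$, $p$, and the ellipticity constants of $\mathbb M$.

\begin{proof}[Proof of \eqref{growth}]
We may assume that $x=0$ and that $b:=(1+\Theta(0))^{1/(p-1)}$ is finite.

\medskip
\noindent\textit{Step 1: Reduction to a subsolution.}
Fix an integer $d>\max\{n,p\}$. For $X=(y,s)\in\R^n\times\R^{d-n}$, set
\[
v(X):=u(y)+\frac{|s|^{p'}}{p'},\qquad Z(X):=(z(y),s).
\]
Then $Z\cdot\nabla v\ge C^{-1}|\nabla v|^p$ and $|Z|\le C|\nabla v|^{p-1}$. Moreover,
\[
\vartheta:=\Div Z=\mu\otimes ds+(d-n-\mathbf 1_\Omega(y))\,dX\ge0,\qquad\vartheta(B_r)\le Cb^{p-1}r^{d-1}\quad\text{for }r\le1.
\]
Where $\xi:=\nabla v\ne0$, define
\[
\hat Z:=(Z\cdot\xi)^{\frac{2-p}p}Z,\qquad\mathbb M:={\rm Id}-\frac{\xi\otimes\xi}{|\xi|^2}+\frac{\hat Z\otimes\hat Z}{\hat Z\cdot\xi},
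\]
and let $\mathbb M:={\rm Id}$ elsewhere. This matrix is uniformly elliptic, with constants depending only on $p$ and $K$, and $\mathscr A(X,\nabla v)=Z$. So $v$ is a locally bounded subsolution. Its upper semicontinuous representative is $\mathscr A$-subharmonic and has a Lebesgue point everywhere \cite[Chapters 3 and 7]{HKM}. In particular $v(0)=0$.

Let $m(r):=\sup_{B_r}v$. Applying \eqref{KM} to $m(3r)-v$ gives $m(r)\le\theta m(3r)+Cbr$ for $3r\le1$, with a constant $\theta<1$. By iteration,
\begin{equation}\label{decay}
m(3^{-j}r)\le\theta^jm(r)+Cbr\qquad\text{for }r\le1,\ j\in\mathbb N.
\end{equation}

\medskip
\noindent\textit{Step 2: Improving the decay.}
We claim that, for a large constant $C_2$,
\begin{equation}\label{improve}
m(r)\le\max\Big\{\frac14m(4r),\ C_2br\Big\}\qquad\text{whenever }4r\le1.
\end{equation}
Suppose that this fails for some $r$, and put $S:=m(4r)$, so that $br\le S/C_2$. Let $h$ be $\mathscr A$-harmonic in $B_{3r}$ with $h-v\in W^{1,p}_0(B_{3r})$. Then $v\le h\le S$. Since $m(r)>S/4$, Harnack's inequality gives $h\ge c_0S$ in $B_r$ for some constant $c_0>0$. Furthermore,
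\[
\int_{B_{3r}}\big(\mathscr A(X,\nabla h)-\mathscr A(X,\nabla v)\big)\cdot\nabla(h-v)\le S\,\vartheta(B_{3r})\le CC_2^{1-p}S^pr^{d-p}.
\]
The integrand is at least $C^{-1}(|\nabla h|+|\nabla v|)^{p-2}|\nabla(h-v)|^2$. By Caccioppoli's inequality and the minimality of $h$, we also have $\int_{B_{3r}}(|\nabla h|^p+|\nabla v|^p)\le CS^pr^{d-p}$. The H\"older and Poincar\'e inequalities therefore give
\[
\int_{B_{3r}}(h-v)\le\delta\,Sr^d,\qquad\text{where }\delta\to0\text{ as }C_2\to\infty.
\]
Fix $j$ with $\theta^j\le c_0/2$. By \eqref{decay}, $h-v\ge(c_0/2-C/C_2)S$ in $B_{3^{-j}r}$. For large $C_2$ this is a contradiction, and \eqref{improve} follows.

Iterating \eqref{improve} gives $m(r)\le\max\{4m(1),C_2b\}\,r$ for $r\le1$. Since $m(1)\le M+1$ and $u\le M$, this proves \eqref{growth}.
\end{proof}

\section{Optimality of the logarithmic rate in the plane}\label{app:sharp}

Let $n=p=2$ and $K=B_1$. By \cite[Theorem 1.2]{Z} and the remark following it, \eqref{serrin} has a solution in some bounded Jordan domain with rectifiable boundary which is not a disk. Remark~\ref{rem:sharp} thus follows from the next proposition. Its proof adapts Lavrentiev's estimate for harmonic measure; see \cite[Chapter VI]{GM}.

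\begin{prop}
Let $\Omega\subset\R^2$ be a bounded Jordan domain with rectifiable boundary in which \eqref{serrin} has a solution for the Laplacian. Then $\sigma(\{\Theta>\tau\})\le C/\log\tau$ for all large $\tau$.
\end{prop}

\begin{proof}
Testing \eqref{serrin} with a harmonic polynomial $h$ gives $\mathbf c\int h\,d\sigma=\int_\Omega h$. By Walsh's theorem such polynomials are dense in $C(\partial\Omega)$. Hence, denoting harmonic measure by $\omega^x_\Omega$,
\begin{equation}\label{quadrature}
\mathbf c\,\sigma(E)=\int_\Omega\omega_\Omega^x(E)\,dx\qquad\text{for every Borel set }E\subset\partial\Omega.
\end{equation}
Let $E\subset\partial\Omega\cap\{\Theta>\tau\}$ be compact. By Vitali's lemma, $E$ is covered by finitely many open disks $D_i$, centered on $\partial\Omega$, whose circumferences add up to at most $\ell:=6\pi\sigma(\R^2)/\tau$. For large $\tau$ the set $\Gamma:=\partial\Omega\cup\bigcup_i\partial D_i$ is connected and has length at most $L:=\mathscr H^1(\partial\Omega)+1$. So $d:=\dist(\cdot,\Gamma)$ satisfies $|\{d<s\}|\le Cs$ for $s\le L$, and $\int_\Omega\log(L/d)\le C$.

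Let $x\in\Omega\setminus\bigcup_i\overline{D_i}$, and let $\Omega'$ be the component of this set containing $x$. It is simply connected and $\partial\Omega'\subset\Gamma$. By the maximum principle,
\[
\omega^x_\Omega(E)\le\omega:=\omega^x_{\Omega'}\Big(\bigcup_i\partial D_i\Big).
\]
Let $g$ map the unit disk conformally onto $\Omega'$, with $g(0)=x$. Since $\partial\Omega'$ has finite length, $g$ extends continuously to the circle, $g'$ belongs to the Hardy space $H^1$, and $\int_F|g'|\,d\mathscr H^1\le2\mathscr H^1(g(F))$ for Borel subsets $F$ of the circle \cite[Chapters 2, 6, and 10]{Po}. In particular, $\log|g'(0)|$ is at most the mean of $\log|g'|$ on the circle. Split the circle into $g^{-1}(\bigcup_i\partial D_i)$ and its complement. The Schwarz lemma and Jensen's inequality give
\[
\log d(x)\le\log|g'(0)|\le\omega\log\frac\ell{\pi\omega}+(1-\omega)\log\frac L{\pi(1-\omega)}\le\omega\log\ell+(1-\omega)\log L.
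\]
Thus $\omega\le\log(L/d(x))/\log(L/\ell)$. By \eqref{quadrature},
\[
\mathbf c\,\sigma(E)\le\sum_i|D_i|+\frac C{\log(L/\ell)}\le\frac C{\log\tau}.
\]
Taking the supremum over $E$ completes the proof.
\end{proof}

\end{document}
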